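\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\mathsf V}
\newcommand{\nes}{\mathsf N}
\newcommand{\nesn}{\mathsf N^{\mathsf n}}
\newcommand{\nesv}{\mathsf N^{\mathsf v}}

\title[Periodic point data detects the support]{Periodic Point Data
Detects the Support of an Algebraic $\Z^d$-Action}
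\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miles and Ward showed that periodic points reveal the expansive
subdynamics of an algebraic $\Z^d$-action of entropy rank one. The
subdynamics is a logarithmic shadow of the support of the dual module.
We show that, in every entropy rank and every characteristic, the
periodic point counts of a mixing expansive action determine the
support itself, with multiplicities, up to time reversal of its
components. In particular, they determine a mixing expansive prime
action up to time reversal. The main step recovers the tangent
directions of a curve over a finite field from the numbers of its
points in finite subgroups of a torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a $\Z^d$-action by automorphisms of a compact metrizable
abelian group $X$. Following Boyle and Lind~\cite{BL}, a subspace of
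$\mathbb R^d$ is \emph{expansive} if any two points whose orbits stay
sufficiently close along a suitable thickening of that subspace must
coincide. Write $\nes_k(\alpha)$ for the set of non-expansive
$k$-dimensional subspaces. Einsiedler, Lind, Miles and Ward~\cite{ELMW}
computed this set from the support of the module dual to $X$, as the
union of a Noetherian part $\nesn_k(\alpha)$ and a variety part
$\nesv_k(\alpha)$.

For a subgroup $\Lambda\subset\Z^d$, let $F_\Lambda(\alpha)$ be the group
of points fixed by $\alpha^n$ for all $n\in\Lambda$. Miles and
Ward~\cite[Th.~4.8]{MW} treated ergodic actions of expansive rank one.
From the numbers $|F_{\Z n}(\alpha)|$ they recovered $\nesn_1(\alpha)$
and a set containing $\nesv_1(\alpha)$, with equality when
$\dim X\le1$. In higher entropy rank these numbers are
infinite~\cite[Cor.~4.5]{MW}, and the natural data are the numbers
$|F_\Lambda(\alpha)|$ for $\Lambda$ of finite index. We call these the
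\emph{periodic point counts}.

Subdynamics is a coarse invariant. For a zero-dimensional system defined
by a prime number and one polynomial, it sees only the normal fan of the
Newton polytope. The aim of this paper is to recover the polynomial, and
in general the whole support. For mixing expansive actions of any entropy
rank, Theorem~\ref{main} shows that the periodic point counts determine
the minimal primes of the module and their multiplicities, once each prime
is identified with its time reversal. That identification is unavoidable.
Without mixing, the only further ambiguity in the support comes from
cosets of subtori in positive characteristic, and it does not affect the
subdynamics.

For $d=1$ and connected $X$, this is essentially the theorem of
Fried~\cite{Fr} and Hillar~\cite{Hi} on cyclic resultants. The real
difficulty lies in positive characteristic, where a count gives only the
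number of points of a variety in a finite subgroup of a torus. The closest
results known to us reconstruct a curve from its position in the abstract
group of points of a Jacobian, or from individual abelian $L$-functions.
They are due to Bogomolov, Korotiaev and Tschinkel~\cite{BKT},
Zilber~\cite{Zi}, Booher and Voloch~\cite{BV}, and Castle, Dan-Cohen and
Hasson~\cite{CDH}. Here no isomorphism of groups is given, and only
products of Galois conjugate $L$-functions are visible, so those results
do not apply. Our substitute is Lemma~\ref{slope}.

Some ideas are borrowed. Tangency also underlies the approach
of~\cite{Zi}. The Kummer theory in Lemma~\ref{curves} is of the kind used
for the support problem~\cite{CS}. Lemma~\ref{fried} adapts the argument
of~\cite{Fr,Hi}. The sequence of modules in Proposition~\ref{zero} is a
global version of the Cohen--Macaulay deviated sequence of Cuong and
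Quy~\cite{CQ}.

\section{Supports and Subdynamics}

Let $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. Duality matches algebraic
$\Z^d$-actions $\alpha_M$ with countable $R_d$-modules $M$; see~\cite{Sch}.
Modules are Noetherian unless we say otherwise. The \emph{support}
$\Supp M$ is the set of primes containing the annihilator of $M$, and
$\dim M$ is its Krull dimension. The \emph{multiplicity} of a minimal prime
$\p$ is the length $\ell(M_\p)$. The zero sets of the annihilator in
$(\C^\times)^d$ and in $(\overline\F_p^\times)^d$ are written $\V(M)$ and
$\V_p(M)$.

The involution $u^n\mapsto u^{-n}$ is denoted by $*$. Thus $M^*$ defines
the time reversal of $\alpha_M$. Put
\[
M^\pm=M\oplus M^*.
\]
If $\mathfrak b_\Lambda=(u^n-1\mid n\in\Lambda)$, then
$F_\Lambda(\alpha_M)$ is dual to $M/\mathfrak b_\Lambda M$. Hence $M$ and
$M^*$ have the same counts. All the counts are finite precisely when
$\V(M)$ contains no torsion point, and then we call $M$ \emph{periodically
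finite}. Expansive actions are Noetherian and periodically
finite~\cite[Th.~6.5]{Sch}.

\begin{definition}
A prime $\p\subset R_d$ is \emph{exceptional} if it contains a rational
prime $p$ and $\V_p(R_d/\p)$ is a finite union of cosets of a proper
subtorus.
\end{definition}

An exceptional prime contains some $u^n-1$ with $n\ne0$. It therefore
cannot be a minimal prime of a mixing action~\cite[Th.~6.5]{Sch}.

For a half-space $H$ let $R_H=\Z[u^n\mid n\in H\cap\Z^d]$. A $k$-plane
belongs to $\nesn_k(\alpha_M)$ if it lies in a half-space $H$ such that $M$
is not finitely generated over $R_H$. It belongs to $\nesv_k(\alpha_M)$ if
its orthogonal complement meets $\log|\V(M)|$. By~\cite[Lem.~4.1 and 4.3,
Th.~8.4]{ELMW}, $\nes_k=\nesn_k\cup\nesv_k$, and each of these sets is the
union of the corresponding sets for $R_d/\p$ over $\p\in\Supp M$. All three
are the same for $M$ and for $M^\pm$.

A statement holds for \emph{generic} $a$ if it holds for all primitive
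integer vectors $a$ outside a finite union of hyperplanes.

\begin{lem}\label{generic}
Let $L$ be a periodically finite $R_i$-module with $\dim L<i$. For generic
$a\in\Z^i$, the module $L$ is Noetherian and periodically finite over the
group ring $\Z[a^\perp]$, where $a^\perp=\{n\in\Z^i\mid a\cdot n=0\}$.
\end{lem}

\begin{proof}
For $i=1$ the module is finite, so assume $i\ge2$. By Bieri and
Groves~\cite{BG}, the normals of those half-spaces $H$ for which $L$ is not
finitely generated over $R_H$ lie in finitely many subspaces of dimension
at most $\dim L$. So for generic $a$, $L$ is finitely generated along both
half-spaces bounded by $a^\perp$. By~\cite[Lem.~4.4]{ELMW}, its annihilator
then contains a polynomial whose top part in the direction $a$ is a monomial
with coefficient one, and likewise for $-a$. Hence $L$ is finitely generated
over $\Z[a^\perp]$.

The variety $\V(L)$ has codimension at least two, so it lies in the zero
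set of two coprime polynomials. Bombieri, Masser and Zannier~\cite{BMZ}
(see also~\cite[Th.~2.2]{ASZ}) attach to such a pair a finite set of
non-zero integer vectors with the following property. If $\zeta\tau^a$ is a
common zero, where $\zeta$ is a torsion point and $\tau\in\C^\times$ is not
a root of unity, then $a$ is orthogonal to one of these vectors. Since
$\V(L)$ has no torsion point, for generic $a$ it contains no point
$\zeta\tau^a$ at all. Thus its image in the torus dual to $a^\perp$ has no
torsion point.
\end{proof}

\section{Periodic points in positive characteristic}

We start with an example showing that the data used in~\cite{MW} cannot
determine the support.

\begin{eg}\label{four}
For $c\in\{1,2,3,4\}$ let
\[
\p_c=(5,\;u_1+u_2+u_1^{-1}u_2^{-1}+c)\subset R_2.
\]
The four prime actions are mixing, expansive and of entropy rank one. Each
curve has three places $P$ at infinity, where the orders of $(u_1,u_2)$ are
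$w_P=(-1,-1)$, $(2,-1)$ and $(-1,2)$. For $n\ne0$,
\[
\log_5|F_{\Z n}|=-\sum_P\ord_P(u^n-1).
\]
If $n\cdot w_P\ne0$, the term at $P$ is $\min\{0,n\cdot w_P\}$. Otherwise
$u^n$ is a power of $-1+t$ for a local parameter $t$, because $c\ne0$. In
either case the term does not depend on $c$. So the four actions have the
same zeta function in every direction, and the same subdynamics.
\end{eg}

Fix a prime $p$, and put $\K=\overline\F_p$ and $G=(\K^\times)^d$. Every
$x\in G$ has finite order. Let $[x]$ be the set of generators of
$\langle x\rangle$. A \emph{class function} is a function constant on each
set $[x]$, and a \emph{coset} is a translate of a subtorus, possibly a point.

A function $\phi:G\to\mathbb Q$ is \emph{constructible} if it is a finite
linear combination of indicator functions of irreducible closed
subvarieties. This expression is unique, and we call the subvarieties which
occur in it the \emph{terms} of $\phi$. We say that $\phi$ is
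\emph{invariant} if $\phi(x^p)=\phi(x)$, \emph{symmetric} if
$\phi(x^{-1})=\phi(x)$, and \emph{null} if it sums to zero over every finite
subgroup. By M\"obius inversion, $\phi$ is null if and only if it sums to
zero over every $[x]$. So the product of a null function and a class
function is null.

Let $\W$ be the ring of Witt vectors of $\K$, and let $\hat x$ be the
Teichm\"uller lift of $x$. For a finite $p$-group quotient $\Pi$ of $\Z^d$,
let $\W[\Pi]_x$ be the group ring $\W[\Pi]$ with $u^n$ acting as $\hat x^n$
times the image of $n$. Define
\[
\phi_{M,\Pi}(x)=\ell_\W\bigl(M\otimes_{R_d}\W[\Pi]_x\bigr).
\]

\begin{lem}\label{function}
Let $M$ be periodically finite.
\begin{enumerate}
\item The function $\phi_{M,\Pi}$ is constructible and invariant, it is
non-zero exactly on $\V_p(M)$, and
$\phi_{M^*,\Pi}(x)=\phi_{M,\Pi}(x^{-1})$. Its sum over a finite subgroup $H$
is $\ord_p|F_\Lambda(\alpha_M)|$, where $\Lambda$ depends only on $H$ and
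$\Pi$.
\item Let $\p\ni p$ be a prime with $\ell(M_\p)=\ell<\infty$, and let $V$ be
a component of $\V_p(R_d/\p)$. Order the variables so that $u_1,\dots,u_r$
is a separating transcendence basis of $\K(V)$. If $j\ge\ell$ and
$\Pi=\Z^d/(\Z^r\oplus p^j\Z^{d-r})$, then $\phi_{M,\Pi}=\ell$ on a dense
open subset of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\Lambda=H^\perp\cap\ker(\Z^d\to\Pi)$. Then
$\W[\Z^d/\Lambda]=\prod_{x\in H}\W[\Pi]_x$, which gives the formula for the
sum and shows that all values are finite. The length is the least valuation
of a maximal minor of a presentation matrix over $\W$. These minors have the
form $h(\hat x)$ for fixed $h\in R_d$, and the Witt components of
$h(\hat x)$ are Laurent polynomials in $x$ over $\F_p$. So the sets
$\{\phi_{M,\Pi}\ge n\}$ are closed and defined over $\F_p$. They decrease and
have empty intersection, so they are eventually empty. The remaining claims
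follow from Nakayama's lemma and from inversion in $\Pi$.

(2) After inverting an element outside $\p$, the module $M$ has a
filtration with $\ell$ quotients $R_d/\p$. Put $u_i=\hat x_i(1+t_i)$ and
$A=\W[[t_1,\dots,t_d]]$. This ring is flat over $R_d$, and for $x$ in a
dense open subset of $V$ we have $A/\p A=\K[[t_1,\dots,t_r]]$. Hence
$M\otimes A/(t_1,\dots,t_r)$ has length $\ell$. It is killed by each
$(1+t_i)^{p^j}-1$, as these lie in the $(j+1)$st power of the maximal ideal.
So it equals $M\otimes\W[\Pi]_x$.
\end{proof}

Everything in positive characteristic now rests on the next result.

\begin{prop}\label{key}
If $\phi$ is constructible, invariant, symmetric and null, then every term
of $\phi$ is a coset of a proper subtorus.
\end{prop}

Four lemmas are used in the proof.

\begin{lem}\label{avoid}
Let $\zeta T$ be a coset and $Y\subset G$ a closed set with $\dim Y<\dim T$.
Then some $x\in\zeta T$ has $[x]\cap Y=\varnothing$.
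\end{lem}

\begin{proof}
We may enlarge $Y$ so that it is stable under $x\mapsto x^p$. Let $N$ be the
order of $\zeta$ and let $l\ne p$ be a prime. The number of points of $Y$
killed by $Nl^j$ is $O(l^{j\dim Y})$. The index of $\langle p\rangle$ in
$(\Z/Nl^j)^\times$ is bounded in $j$. So only $O(l^{j\dim Y})$ points $x$
killed by $Nl^j$ have $[x]\cap Y\ne\varnothing$, whereas $\zeta T$ contains
at least $l^{j\dim T}$ points killed by $Nl^j$.
\end{proof}

\begin{lem}\label{weil}
Let $Y_1,\dots,Y_r$ be reduced curves over $\F_q$, possibly singular or
reducible, with smooth complete models $\widetilde Y_i$. Suppose that
$\sum_im_i|Y_i(\F_{q^m})|=0$ for all $m\equiv1\pmod{n_0}$. Then
\[
\sum_im_i\bigl(|\widetilde Y_i(\F_q)|-|Y_i(\F_q)|\bigr)=0.
\]
\end{lem}

\begin{proof}
By Weil's theorem,
$|\widetilde Y_i(\F_{q^m})|=(1+q^m)c_i(m)-\sum_\lambda\lambda^m$, where $c_i$
is periodic and each $|\lambda|=q^{1/2}$. The difference
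$\delta_i(m)=|\widetilde Y_i(\F_{q^m})|-|Y_i(\F_{q^m})|$ is also periodic.
Let $m$ run through the integers congruent to $1$ modulo $n_0$ and all the
periods. Linear independence of exponentials gives $\sum m_ic_i(1)=0$ and
$\sum m_i(c_i(1)-\delta_i(1))=0$.
\end{proof}

Suppose now that $\phi$ is constructible, invariant and null, and that its
terms have dimension at most one. Let $V_i$ be the curves among them, with
coefficients $m_i$ and normalizations $u:C_i\to V_i$. Each place $P$ at
infinity on a $C_i$ has a non-zero vector $w_P=\ord_P(u)\in\Z^d$. Fix
$b_1,b_2\in\Z^d$ with
\begin{equation}\label{bs}
(b_1\cdot w_P,\;b_2\cdot w_P)\ne(0,0)\quad\text{for every such }P.
\end{equation}
On each $C_i$ write $u^{b_1}=f^{p^\kappa}$ and $u^{b_2}=g^{p^\kappa}$ with
$\kappa=\kappa_i$ maximal. Then $df$ and $dg$ are not both zero, and we
define the \emph{slope}
\[
s=\frac{dg/g}{df/f}:C_i\longrightarrow\mathbb P^1.
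\]
Either $s$ is a constant in $\mathbb P^1(\F_p)$, or $ds\ne0$. Indeed, if
$s=h^p$, then the Cartier operator applied to $dg/g=h^p\,df/f$ gives $h=h^p$.

Choose a finite union $E$ of algebraic subgroups of dimension at most one
which contains the following:
\begin{enumerate}
\item[(a)] the singular points of $\bigcup V_i$ and the zero-dimensional
terms of $\phi$;
\item[(b)] the common zeros of $df$ and $dg$ and, on curves with
non-constant slope, the points where $s\in\mathbb P^1(\F_{p^2})$ or $ds=0$;
\item[(c)] for each $P$, the coset
$\{y\mid y^\nu=u^\nu(P)\text{ for all }\nu\in w_P^\perp\}$.
\end{enumerate}
Outside $E$ we identify $C_i$ with $V_i$. If $z\notin E$, then $[z]$ is
disjoint from $E$.

\begin{lem}\label{slope}
Let $z\notin E$, and let $c\in\K$ have even degree $e>6$ over $\F_p$. Then
$\phi$ sums to zero over the points $y\in[z]\cap\bigcup V_i$ with $s(y)=c$.
\end{lem}

\begin{proof}
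\emph{Auxiliary curves.} By Zsigmondy's theorem there is a prime $n$ modulo
which $p$ has order $e$. So $\F_p(c)$ is generated by a primitive $n$th root
of unity $\lambda$. Since $e$ is even, the Chinese remainder theorem gives
$h\in\F_p[t]$ of degree less than $n$ such that $h(\lambda)=c$, and
$h(\mu)\in\F_{p^2}\setminus\F_p$ for every primitive $n$th root $\mu$ not
conjugate to $\lambda$. Choose integers $A_0,\dots,A_{n-1},B$ with
$\sum A_jt^j\equiv-h$ and $B\equiv1$ modulo $p$. Put $a_0=A_0b_1+Bb_2$ and
$a_j=A_jb_1$ for $j\ge1$. By~\eqref{bs} we can move $(A_0,B)$ within its
residue class to arrange that
\begin{equation}\label{dominant}
|a_0\cdot w_P|>\sum_{j\ge1}|a_j\cdot w_P|\quad\text{for every }P.
\end{equation}
On $C_i^n$, with coordinates $x_l$ indexed by $l\in\Z/n$, define
\[
\Psi_l=g(x_l)^B\prod_jf(x_{l+j})^{A_j},
\quad\text{so that}\quad
\Psi_l^{p^\kappa}=\prod_ju(x_{l+j})^{a_j}.
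\]
Let $Z_i$ be the reduced variety $\Psi_0=\dots=\Psi_{n-1}$.

The map $(\Psi_l)$ has finite fibres. Otherwise a curve in a fibre would have
a place at infinity, at which $\ord u(x_l)=\rho_lw_{P_l}$ with the $\rho_l$
not all zero. This gives $\sum_j\rho_{l+j}\,a_j\cdot w_{P_{l+j}}=0$ for all
$l$. By~\eqref{dominant} the matrix of this system is strictly diagonally
dominant by columns, so this is impossible. Thus $\dim Z_i\le1$. Being cut
out by $n-1$ equations, $Z_i$ has pure dimension one.

Choose $q$ so that the $C_i$, the functions $u,f,g$, the point $z$ and the
points in~(a) are all defined over $\F_q$. For $y\in[z]$ let
\[
Y_{i,y}=\bigl\{((x_l),(v_l))\in Z_i\times G^n\mid
u(x_l)=y\,v_{l-1}^q/v_l\text{ for all }l\bigr\}.
\]
This is a finite \'etale cover of $Z_i$, of Lang type. Give it the twisted
$\F_q$-structure whose Frobenius is
\[
\sigma((x_l),(v_l))=((x_{l-1}^q),(v_{l-1}^q)),
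\]
where $x^q$ denotes the usual Frobenius image.

\emph{Counting points.} Let $m\equiv1\pmod{n(q-1)}$, and put $Q=q^m$ and
$a(Q)=\sum_jQ^ja_j$. A point fixed by $\sigma^m$ has $x_l=x_0^{Q^l}$ and
$v_l=v_0^{Q^l}$, with $x_0$ and $v_0$ rational over $\F_{Q^n}$. For such a
point the defining equations become
\[
u(x_0)^{a(Q)}\in\F_Q,\qquad u(x_0)=y\,v_0^{qQ^{n-1}-1}.
\]
For $x\in G$ with $x^{a(Q)}\in\F_Q$, let $\theta(x)$ be the number of pairs
$(y,v)\in[z]\times G(\F_{Q^n})$ with $x=y\,v^{qQ^{n-1}-1}$. Put $\theta(x)=0$
otherwise. This is a finitely supported class function.

It vanishes on $E\cap G(\F_q)$. Indeed, $v\mapsto v^{qQ^{n-1}}$ is an
automorphism of $\F_{Q^n}$ fixing $\F_{q^n}$. So if $x\in G(\F_q)$ and
$x=y\,v^{qQ^{n-1}-1}$, taking norms to $\F_{q^n}$ gives $(x/y)^m=1$, whence
$x=y\notin E$. In particular the points in~(a) contribute nothing, and
\[
0=\sum_x\phi(x)\theta(x)=\sum_i\sum_{y\in[z]}m_i|Y_{i,y}(\F_{q^m})|.
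\]
Lemma~\ref{weil} now gives
\begin{equation}\label{defect}
\sum_i\sum_{y\in[z]}m_i
\bigl(|\widetilde Y_{i,y}(\F_q)|-|Y_{i,y}(\F_q)|\bigr)=0.
\end{equation}

\emph{Places at infinity.} We claim that none of these is fixed by $\sigma$.
At such a fixed place some $x_l$ would tend to a place $P$ at infinity on
$C_i$. Since $\sigma^*v_l=v_{l-1}^q$, and $\sigma$ multiplies orders by $q$,
the vector $w=\ord v_l$ would be independent of $l$. Then
$\ord u(x_l)=(q-1)w$ is a positive multiple of $w_P$. For
$\nu\in w_P^\perp$ the functions $v_l^\nu$ are therefore units at the place,
and their values there satisfy $v_l^\nu=(v_{l-1}^\nu)^q$. Hence
$u^\nu(P)=y^\nu$. This puts $y$ in $E$ by~(c), which proves the claim.

A point of $Y_{i,y}(\F_q)$ has $v_l=v_{l-1}^q$, so it lies over the diagonal
point $(y,\dots,y)$. There are $(q^n-1)^d$ such points if $y\in V_i$, and
none otherwise. Let $\beta(y)$ be the number of $\sigma$-stable branches of
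$Z_i$ at $(y,\dots,y)$. As the cover is \'etale,~\eqref{defect} says that
\begin{equation}\label{branches}
\sum_{y\in[z]\cap\bigcup V_i}\phi(y)(\beta(y)-1)=0.
\end{equation}

\emph{Branches.} Let $t$ be a local parameter at $y$. For $\mu^n=1$ put
\[
t_\mu=\sum_l\mu^{-l}t(x_l),\qquad\Phi_\mu=\sum_l\mu^{-l}\Psi_l.
\]
The $t_\mu$ are local coordinates on $C_i^n$. The diagonal is given by
$t_\mu=0$ for all $\mu\ne1$, and $Z_i$ by $\Phi_\mu=0$ for all $\mu\ne1$. At
each nearby point of the diagonal,
\begin{equation}\label{normal}
d\Phi_\mu=\Psi_0\cdot\Bigl(\frac{g'}g-h(\mu)\frac{f'}f\Bigr)\,dt_\mu ,
\end{equation}
where the prime denotes $d/dt$. If $s(y)$ is not conjugate to $c$, then
by~(b) none of these forms with $\mu\ne1$ vanishes at $y$. So $Z_i$ is smooth
there, and $\beta(y)=1$.

If $s(y)$ is conjugate to $c$, then $s(y)=h(\mu_0)$ for exactly one
$\mu_0\ne1$. The other $n-2$ equations define a smooth surface with
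coordinates $t_1,t_{\mu_0}$, in which the diagonal is $t_{\mu_0}=0$. On this
surface $\Phi_{\mu_0}=t_{\mu_0}\gamma$ for some function $\gamma$.
By~\eqref{normal}, the restriction of $\gamma$ to the diagonal is a unit times
$s-s(y)$, which has a simple zero by~(b). So $Z_i$ has exactly two branches.
The diagonal is $\sigma$-stable, hence so is the other branch, and
$\beta(y)=2$.

Thus~\eqref{branches} says that $\phi$ sums to zero over the $y\in[z]$ whose
slope is conjugate to $c$. Since $\phi(y^p)=\phi(y)$ and $s(y^p)=s(y)^p$, all
the conjugates of $c$ contribute equally.
\end{proof}

\begin{lem}\label{curves}
Let $\phi$ be constructible, invariant, symmetric and null, with terms of
dimension at most one. Then every term is a coset.
\end{lem}

\begin{proof}
Suppose that $V_1$ is not a coset. Choose $b_1,b_2$ satisfying~\eqref{bs}
such that $u^{b_1},u^{b_2}$ are independent in the free abelian group
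$\K(C_1)^\times/\K^\times$. Take a basis of the $p$-saturation of their span,
and multiply it by a power of $p$ which returns it to that span. Use the
result as a new pair $b_1,b_2$. Then~\eqref{bs} still holds, and on $C_1$ the
functions $f,g$ are independent modulo $p$th powers. So $s$ is non-constant on
$C_1$. A curve with non-constant slope is not a coset, so it meets $E$ in a
finite set.

Let $D$ be a smooth complete curve whose function field is a Galois extension
of $\K(s)$ containing $\K(C_i)$ for each $C_i$ with non-constant slope. The
$\K(s)$-embeddings of these fields give finitely many points
$x_1,x_2,\dots\in G(\K(D))$. Let $x_1$ come from $C_1$, and from now on write
$m_j$ for the coefficient of the curve from which $x_j$ comes. For all but
finitely many $P\in D$, the $x_j(P)$ are distinct, lie outside $E$, and are
all the points of slope $s(P)$. If also $s(P)$ has even degree greater than
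$6$, then Lemma~\ref{slope} gives
\begin{equation}\label{fibre}
\sum_{j:\,x_j(P)\in H}m_j=0\quad\text{for every subgroup }H\subset G.
\end{equation}

Let $\gamma_1,\dots,\gamma_\rho$ represent a basis for the saturation, in
$\K(D)^\times/\K^\times$, of the group generated by the coordinates of the
$x_j$. Then $x_j^a=\zeta_j^a\gamma^{B_ja}$ for all $a\in\Z^d$, where
$\zeta_j\in G$ and $B_j$ is an integer matrix of rank at least two. We claim
that
\begin{equation}\label{kummer}
\sum_{j:\,\zeta_j^a\xi^{B_ja}=1}m_j=0
\quad\text{for all }\xi\in(\K^\times)^\rho\text{ and }a\in\Z^d.
\end{equation}
Choose a square $q$ such that all these objects, including $\xi$, are defined
over $\F_q$. By saturation, the cover of $D$ given by the equations
$v_i^{q-1}=\gamma_i/\xi_i$ is geometrically irreducible. For large
$m\equiv1\pmod{q-1}$, Weil's bound gives a point on it over $\F_{q^m}$ whose
image $P$ is not one of the excluded points and has $\F_p(s(P))=\F_{q^m}$. The
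norm $\mathrm N$ from $\F_{q^m}$ to $\F_q$ sends $\gamma_i(P)$ to $\xi_i$ and
fixes $\zeta_j$. So~\eqref{kummer} is~\eqref{fibre} for
$H=\{x\in G(\F_{q^m})\mid\mathrm N(x^a)=1\}$.

Let $B$ be a primitive integer matrix proportional to $B_1$. Let $J$ be the
set of $j$ for which $B_j=r_jB$ with $r_j\in\Z$. As $B$ has rank at least two,
for $a$ outside a proper Zariski closed set we have $Ba\ne0$, and $B_ja$ is
not proportional to $Ba$ for any $j\notin J$. For such $a$ and any
$t\in\K^\times$, we can choose $\xi$ with $\xi^{Ba}=t$ so that no $j\notin J$
occurs in~\eqref{kummer}.

For $j\in J$ write $r_j=\epsilon_jn_j$, where $\pm\epsilon_j$ is a power of
$p$ and $n_j$ is positive and prime to $p$. Write
$\zeta_j=\eta_j^{\epsilon_j}$. We have shown that
\[
\sum_{j\in J:\,\eta_j^at^{n_j}=1}m_j=0\quad\text{for all }t\in\K^\times.
\]
This depends only on $a$ modulo the orders of the $\eta_j$, so it holds for
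every $a$. Fix an injective homomorphism $\iota:\K^\times\to\C^\times$.
Multiplying by $\iota(t)^{-n}$ and summing over $t$ gives
\[
\sum_{j\in J:\,n_j\mid n}m_jn_j\,\iota(\eta_j^a)^{n/n_j}=0
\quad\text{for all }n\ge1\text{ and }a\in\Z^d.
\]
By induction on $n$ and independence of the characters
$a\mapsto\iota(\eta^a)$, the $m_j$ sum to zero over those $j\in J$ having any
given value of $(n_j,\eta_j)$.

If $(n_j,\eta_j)=(n_1,\eta_1)$, then $x_j=x^{\epsilon_j}$ and
$x_1=x^{\epsilon_1}$ for a common point $x$. Since $\phi$ is invariant and
symmetric, it follows that $m_j=m_1$. So a positive multiple of $m_1$ is zero,
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
If $G$ were a term, Lemma~\ref{avoid} would give a set $[x]$ missing all the
other terms, and $\phi$ would not be null. Write $\phi=\phi_0+\phi_1$, where
$\phi_0$ collects the cosets. Suppose that $\phi_1$ has a term $V$, taken of
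maximal dimension $r\ge1$.

Replace $\phi_0$ by its average over each set $[x]$. The average of the
indicator function of $\zeta T$ is the mean of those of the $\zeta^jT$, with
$j$ prime to the order of $\zeta$. So $\phi_0$ is still a combination of
cosets, it is now a class function, and $\phi$ still satisfies the hypotheses.

No term of $\phi_0$ now has dimension greater than $r$. Otherwise take one of
maximal dimension. By Lemma~\ref{avoid} it contains a point $x$ such that
$[x]$ misses every term of $\phi$ of smaller dimension and every intersection
of two terms. The sum of $\phi$ over $[x]$ is then $|[x]|\phi_0(x)\ne0$.

Let $S$ be the identity component of the stabilizer of $V$. Write
$G=S\times G'$ and $V=S\times V'$, where $\dim V'\ge1$. Let
$\pi:G\to(\K^\times)^{r-1}$ consist of the coordinates of $S$ together with
$\dim V'-1$ characters of $G'$ that are algebraically independent on $V'$.
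Then $\pi|_V$ is dominant and $S\cap\ker\pi$ is trivial.

For $t$ outside a proper closed set $Y$, the fibre $\pi^{-1}(t)$ meets $V$ in
a curve, meets every term in dimension at most one, and meets the intersection
of $V$ with any other term in a finite set. These curves in $V$ have bounded
degree. So only finitely many one-dimensional subtori $T\subset\ker\pi$ can
have a coset among their components. For each such $T$, the set
$\{x\mid xT\subset V\}$ is a proper closed subset of $V$, and its general
fibre is finite. After enlarging $Y$, therefore, no component of
$V\cap\pi^{-1}(t)$ is a coset.

By Lemma~\ref{avoid}, choose $t$ with $[t]\cap Y=\varnothing$. The product of
$\phi$ with the indicator function of $\pi^{-1}([t])$ satisfies the hypotheses
of Lemma~\ref{curves}. It has the components of $V\cap\pi^{-1}(t)$ as terms,
contradicting that lemma.
\end{proof}

\section{Periodic points in characteristic zero}

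A coset in characteristic zero may be far from torsion although its reductions
are always torsion. For this reason we use a separate argument, which
descends through the Krull dimension.

Let $\Gamma\cong\Z^i$ and let $L$ be a periodically finite
$\Z[\Gamma]$-module. Let $\Delta(L)=\prod f^{\ell(L_{(f)})}$, the product
being over the primes $(f)$ of height one. For $\Lambda$ of finite index in
$\Gamma$ put
\[
\chi_L(\Lambda)=\prod_{\omega\in\widehat{\Gamma/\Lambda}}|\Delta(L)(\omega)|,
\qquad
\delta_L(\Lambda)=|L/\mathfrak b_\Lambda L|\big/\chi_L(\Lambda).
\]
If $\mathbf b$ is the sequence of elements $u^n-1$, with $n$ running through a
basis of $\Lambda$, then $\chi_L(\Lambda)$ is the alternating product of the
orders of the Koszul homology groups $H_j(\mathbf b;L)$. Indeed, both
quantities are multiplicative in exact sequences, and they agree for
$\Z[\Gamma]/(f)$. When $\dim L<i$ both equal one, since the Koszul Euler
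characteristic then vanishes~\cite[Ch.~IV]{Se}.

\begin{lem}\label{fried}
Suppose that $A_1,A_2\in\Z[t^{\pm1}]$ vanish at no root of unity, and that
$\prod_{\omega^n=1}|A_1(\omega)/A_2(\omega)|$ is a periodic function of $n$.
Then $A_1A_1^*=A_2A_2^*$.
\end{lem}

\begin{proof}
Write $A_1A_1^*/A_2A_2^*=Ct^j\prod(t-\beta)^{m(\beta)}$, where
$m(\beta)=m(\beta^{-1})\ne0$. Then $C^n\prod(1-\beta^n)^{m(\beta)}$ is
periodic. Choose a basis $\gamma_1,\dots,\gamma_\rho$ modulo torsion for the
group generated by $C$ and the $\beta$. Write
$\beta=\zeta_\beta\gamma^{b_\beta}$, with $\zeta_\beta$ a root of unity and
$b_\beta\ne0$.

As $n$ runs through an arithmetic progression, the points
$(\gamma_1^n,\dots,\gamma_\rho^n)$ are Zariski dense in $(\C^\times)^\rho$. So
for each $k$, the function $\prod(1-\zeta_\beta^kX^{b_\beta})^{m(\beta)}$ is a
constant times a monomial in $X$. Order $\Z^\rho$ by an injective real linear
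form, and pair $\beta$ with $\beta^{-1}$. This gives
\[
\prod_{b_\beta>0}(1-\zeta_\beta^kX^{b_\beta})^{2m(\beta)}=1.
\]
If the product is not empty, let $b$ be the least exponent in it. Then
$\sum_{b_\beta=b}m(\beta)\zeta_\beta^k=0$ for all $k$, which is impossible.
So the quotient is $Ct^j$. It is symmetric and positive at $t=1$, and $C^n$ is
periodic, so it equals one.
\end{proof}

Let $L$ be an $R_d$-module with $\dim L\le i$, where $i\ge1$. Let $U$ be its
largest submodule of dimension less than $i$. For $j<i$ the module
$\Ext^{d+1-j}(L,R_d)$ has dimension at most $j$. By prime avoidance there is
$g_0\in R_d$ which kills $U$ and all these modules, and which lies in no prime
of coheight $i$ in $\Supp L$. We call $g=g_0^i$ a \emph{cutting element}. The
kernel of $g$ on $L$ is $U$, we have $\dim L/gL<i$, and
$\Supp U\subset\Supp L/gL$.

\begin{lem}\label{descent}
With this notation, let $\Gamma=\Gamma'\oplus\Z\mathbf e\subset\Z^d$ have rank
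$i$. Suppose that $L$ is Noetherian and periodically finite over $\Z[\Gamma]$,
and that $L/gL$ is so over $\Z[\Gamma']$. For $\Lambda'$ of finite index in
$\Gamma'$, the function $n\mapsto\delta_L(\Lambda'\oplus\Z n\mathbf e)$ is
periodic. For all sufficiently divisible $n$ it equals
$\chi_U(\Lambda')\,\delta_{L/gL}(\Lambda')$.
\end{lem}

\begin{proof}
Let $\mathbf b$ be the sequence of $i-1$ elements given by a basis of
$\Lambda'$. Let $K$ be the Koszul complex of $\mathbf b$ on $L$, with homology
$H_j$. Then $H_0/gH_0$ is finite. Also $H_0$ is periodically finite over
$\Z[u^{\pm\mathbf e}]$, so $\dim H_0\le1$.

By local duality, $g_0$ kills $H^j_\m(L)$ for every maximal ideal $\m$ and
every $j<i$. If $\m\in\Supp H_0$ and $g\notin\m$, then $L_\m$ is therefore
Cohen--Macaulay of dimension $i$, and $\mathbf b$ is a regular sequence on it.
Hence $H_j$ is finite for $j>0$.

Let $T$ be the largest finite submodule of $H_0$. Since the higher homology is
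finite, one spectral sequence identifies the hypercohomology
$\mathbb H^0_\m(K)$ with $H^0_\m(H_0)=T_\m$. The other filters it by
subquotients of $H^j_\m(K_j)$ for $0\le j<i$. Thus $gT=0$.

Suppose that $y\in R_d$ and $H_0/yH_0$ is finite. The kernel of $y$ on $H_0$ is
then finite, so it is the kernel $T[y]$ of $y$ on $T$. The alternating product
for the Koszul complex of $(\mathbf b,y)$ on $L$ is therefore
\[
|H_0/yH_0|\big/|T[y]|.
\]
Taking $y=u^{n\mathbf e}-1$ shows that
$\delta_L(\Lambda'\oplus\Z n\mathbf e)=|T[y]|$. This is periodic in $n$, and
equals $|T|$ for sufficiently divisible $n$. For $y=g$, the alternating product
is also $\chi_{L/gL}(\Lambda')/\chi_U(\Lambda')$. Hence
$|T|=\chi_U(\Lambda')\,\delta_{L/gL}(\Lambda')$.
\end{proof}

For primitive $a\in\Z^j$, let $T_a=\{t^a\}\subset(\C^\times)^j$ and let $\pi_a$
be the quotient map by $T_a$. For generic $a$ it is finite on any given proper
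subvariety.

\begin{lem}\label{cycles}
Let $c$ be an algebraic cycle of dimension $r\le j-2$ in $(\C^\times)^j$. If
$(\pi_a)_*c=0$ for generic $a$, then $c=0$.
\end{lem}

\begin{proof}
Let $V,V'$ be components of $c$. We first show that, for generic $a$, the
equality $\pi_aV=\pi_aV'$ forces $V'=hV$ with $h\in T_a$. The set of pairs
$(x,x')\in V\times V'$ with $x'/x\in T_a$ has a component dominating $V$. If
$x'/x$ is constant on it, we are done. Otherwise almost all points of $T_a$ lie
in the set over which the division map $V\times V'\to(\C^\times)^j$ has
non-empty fibres of dimension at least $r-1$. This set has dimension at most
$r+1<j$, so a non-zero Laurent polynomial vanishes on it. For generic $a$ that
polynomial does not vanish identically on $T_a$.

Let $S$ be the stabilizer of $V$, so that $(\C^\times)^j/S$ is a torus of
dimension at least two. For $h$ in this torus let $m(h)$ be the coefficient of
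$hV$ in $c$. The map $\pi_a$ has the same degree on all translates of $V$. So
for generic $a$, the function $m$ sums to zero on each coset of the image
$\overline T_a$ of $T_a$.

Let $A$ be the group of $N$-torsion points of this torus, with $N$ chosen so
that $A$ contains every torsion point in the support of $m$. A non-torsion point
lies in at most one subtorus of dimension one. So for generic $a$, the function
$m|_A$ sums to zero on each coset of $A\cap\overline T_a$.

Given a character of $A$, the primitive cocharacters annihilating it modulo $N$
are not contained in finitely many hyperplanes, because the dimension is at
least two. So the character is trivial on $A\cap\overline T_a$ for some $a$
outside the excluded hyperplanes. Thus the Fourier transform of $m|_A$ vanishes,
and $m(1)=0$. This contradicts $V$ being a component of $c$.
\end{proof}

\begin{prop}\label{zero}
Let $M,M'$ be periodically finite with the same periodic point counts. If $\p$
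is a minimal prime of $M^\pm\oplus M'^\pm$ with $\p\cap\Z=0$, then
$\ell(M^\pm_\p)=\ell(M'^\pm_\p)$.
\end{prop}

\begin{proof}
We have $\dim M\le d$. Put $L_d=U_d=M$. For $i=d,\dots,1$, choose a cutting
element $g_i$ for $L_i$ in dimension $i$. Put $L_{i-1}=L_i/g_iL_i$, and let
$U_{i-1}$ be the kernel of $g_i$ on $L_i$. Define $L_i',U_i'$ from $M'$ in the
same way.

Call a chain $\Z^d=\Gamma_d\supset\dots\supset\Gamma_i$ \emph{admissible} if
each $\Gamma_j$ is a direct summand of rank $j$, and $L_j\oplus L_j'$ is
Noetherian and periodically finite over $\Z[\Gamma_j]$. By
Lemma~\ref{generic}, an admissible chain with $i\ge1$ can be extended by
$\Gamma_{i-1}=a^\perp$ for generic $a\in\operatorname{Hom}(\Gamma_i,\Z)$. We
claim that for every admissible chain
\begin{equation}\label{level}
\chi_{U_i}\delta_{L_i}=\chi_{U_i'}\delta_{L_i'}
\quad\text{on subgroups of finite index in }\Gamma_i.
\end{equation}
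For $i=d$ this is the hypothesis. Assume it for some $i\ge1$, and let
$\Delta,\Delta'\in\Z[\Gamma_i]$ be the polynomials $\Delta(U_i),\Delta(U_i')$.

For generic $a$, evaluate~\eqref{level} at $a^\perp\oplus\Z n\mathbf e$, where
$a(\mathbf e)=1$. By Lemma~\ref{descent} the factors $\delta$ are periodic in
$n$. So Lemma~\ref{fried} applies to $\Delta(t^a)$ and $\Delta'(t^a)$. As $a$ is
generic, we obtain
\begin{equation}\label{divisor}
\Delta\Delta^*=\Delta'\Delta'^*.
\end{equation}
Therefore $\chi_{U_i}=\chi_{U_i'}$, and so $\delta_{L_i}=\delta_{L_i'}$. The last
assertion of Lemma~\ref{descent} now gives~\eqref{level} for every admissible
extension of the chain. This proves~\eqref{level}, and with it~\eqref{divisor},
for all admissible chains.

Let $c_i$ be the cycle of dimension $i-1$ in $(\C^\times)^d$ defined by
$U_i\otimes\C$, and define $c_i'$ likewise. Its push-forward to the torus dual to
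$\Gamma_i$ is the divisor of $\Delta$. So by~\eqref{divisor}, the cycle
$c_i+c_i^*-c_i'-c_i'^*$ pushes forward to zero along every admissible chain ending
at $\Gamma_i$. Applying Lemma~\ref{cycles} $d-i$ times shows that this cycle is
zero.

Finally, let $i$ be the coheight of $\p$. For $j>i$, the localization of $L_j$ at
$\p$ has finite length and $\p$ has coheight less than $j$. So this localization
coincides with that of $U_{j-1}$, and is killed by $g_j$. By induction
$(U_i)_\p=M_\p$. The same applies to $\p^*$ and to $M'$. Comparing coefficients at
a component of $\V(R_d/\p)$ gives the result.
\end{proof}

\section{Main Results}

The two characteristics can now be put together. Informally, the periodic point
counts determine $M^\pm$ at the generic point of each component of its support,
as far as length is concerned. The only exception is a coset in positive
characteristic, which may be exchanged for one of its powers.

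\begin{thm}\label{main}
Let $\alpha_M$ and $\alpha_{M'}$ be Noetherian algebraic $\Z^d$-actions with
\[
|F_\Lambda(\alpha_M)|=|F_\Lambda(\alpha_{M'})|<\infty
\]
for every subgroup $\Lambda\subset\Z^d$ of finite index. Let $\p$ be a minimal
prime of $M^\pm\oplus M'^\pm$.
\begin{enumerate}
\item If $\p$ is not exceptional, then
\[
\ell(M_\p)+\ell(M_{\p^*})=\ell(M'_\p)+\ell(M'_{\p^*}).
\]
\item If $\p\ni p$ is exceptional and $\zeta T$ is a component of
$\V_p(R_d/\p)$, then each of $\V_p(M^\pm)$ and $\V_p(M'^\pm)$ contains a coset
$\zeta^jT$ with $j$ prime to the order of $\zeta$.
\end{enumerate}
In particular $\V(M^\pm)=\V(M'^\pm)$. If both actions are mixing, then $M^\pm$ and
$M'^\pm$ have the same support, and the same multiplicity at each minimal prime.
\end{thm}

\begin{proof}
In characteristic zero, (1) is Proposition~\ref{zero}. Suppose that $p\in\p$, and
let $V$ be a component of $\V_p(R_d/\p)$. Choose $\Pi$ as in
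Lemma~\ref{function}(2) for both $M^\pm$ and $M'^\pm$, and put
\[
\phi=\phi_{M^\pm,\Pi}-\phi_{M'^\pm,\Pi}.
\]
By Lemma~\ref{function}(1), this function is constructible, invariant, symmetric
and null. It vanishes outside $\V_p(M^\pm\oplus M'^\pm)$, of which $V$ is a
component. So the coefficient of $V$ in $\phi$ is the generic value of $\phi$ on
$V$, namely $\ell(M^\pm_\p)-\ell(M'^\pm_\p)$. If this is non-zero, then
Proposition~\ref{key} shows that $V$ is a coset of a proper subtorus. So are its
Frobenius conjugates, and $\p$ is exceptional. This proves~(1).

For~(2), suppose that $\zeta T\subset\V_p(M^\pm)$ but that no such $\zeta^jT$ lies
in $\V_p(M'^\pm)$. Apply Lemma~\ref{avoid} to
$Y=\V_p(M'^\pm)\cap\bigcup_j\zeta^jT$. It gives $x\in\zeta T$ such that $[x]$
misses $\V_p(M'^\pm)$. Then $\phi$ has positive sum over $[x]$, a contradiction.

By~(1), every non-exceptional minimal prime of $M^\pm\oplus M'^\pm$ lies in both
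supports. This covers all primes of characteristic zero and, for mixing actions,
all the minimal primes.
\end{proof}

\begin{cor}\label{prime}
Two mixing expansive prime actions $\alpha_{R_d/\p}$ and
$\alpha_{R_d/\mathfrak q}$ have the same periodic point counts if and only if
$\mathfrak q=\p$ or $\mathfrak q=\p^*$. In particular, the counts determine the
non-expansive half-spaces of such an action, up to reversing them all at once.
\end{cor}

\begin{proof}
The minimal primes of $(R_d/\p)^\pm$ are $\p$ and $\p^*$, so Theorem~\ref{main}
applies. The converse holds because time reversal preserves the counts.
\end{proof}

The detection of subdynamics follows, with no assumption on rank, dimension or
ergodicity.

\begin{cor}
Under the hypothesis of Theorem~\ref{main}, the two actions have the same sets
$\nesv_k$, $\nesn_k$ and $\nes_k$ for every $k$.
\end{cor}

\begin{proof}
Each prime in $\Supp M^\pm$ contains a minimal prime $\p$ of
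$M^\pm\oplus M'^\pm$, and its three sets are contained in those of $R_d/\p$. If
$\p$ is not exceptional, it lies in $\Supp M'^\pm$. If it is exceptional, then
$\Supp M'^\pm$ contains an exceptional prime with the same characteristic and the
same subtorus. These two primes have the same three sets. Indeed, both have empty
complex variety, and translation by a point of $G$ preserves each ring
$R_H\otimes\K$. This gives one inclusion, and the other follows by symmetry.
\end{proof}

\begin{rmk}
Suppose that $M,M'$ are periodically finite of dimension at most one, as
in~\cite{MW}. In the proof of Proposition~\ref{zero} we may take $g_i=0$ for
$i>1$. Then~\eqref{level} for $i=1$ says only that
$|F_{\Z n}(\alpha_M)|=|F_{\Z n}(\alpha_{M'})|$ for non-zero $n\in\Gamma_1$, and the
argument can start there. So the counts for single elements already determine
$\V(M^\pm)$ with its multiplicities. They therefore determine $\nesv_1$ exactly,
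without the restriction $\dim X\le1$ in~\cite[Th.~4.8]{MW}. By
Example~\ref{four}, the corresponding statement about supports is false in
positive characteristic.
\end{rmk}

\section{Further examples}

\begin{eg}
By Corollary~\ref{prime}, the four actions in Example~\ref{four} have different
periodic point counts. Likewise, the only mixing prime actions with the counts of
Ledrappier's example $R_2/(2,1+u_1+u_2)$ are that example and its time reversal.
\end{eg}

The remaining examples show that the limitations in Theorem~\ref{main} are
necessary.

\begin{eg}
The modules $M_1\oplus M_2$ and $M_1\oplus M_2^*$ always have the same counts, so
components can be reversed independently. Nor can the module be recovered up to
isomorphism. If $f$ vanishes at no torsion point, then $R_d/(f^2)$ and
$(R_d/(f))^2$ both have
$|F_\Lambda|=\prod_{\omega\in\widehat{\Z^d/\Lambda}}|f(\omega)|^2$.
\end{eg}

\begin{eg}
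The exceptional primes $(11,u_1-2)$ and $(11,u_1-7)$ in $R_2$ are not time
reversals of one another, since $2^{-1}=6$ in $\F_{11}$. Given $\Lambda$ of index
$N$, choose $j\equiv7\pmod{10}$ prime to $110N$, so that $2^j=7$ in $\F_{11}$. The
automorphism $u^n\mapsto u^{jn}$ of $\F_{11}[\Z^2/\Lambda]$ carries the ideal
$(u_1-7)$ to $(u_1^j-2^j)=(u_1-2)$. So these two ergodic expansive actions have the
same counts, and case~(2) of the theorem really occurs.
\end{eg}

\begin{eg}
Let $u_1,u_2$ act on $\mathbb Q$ as multiplication by $2$ and $3$. This module is
not Noetherian, and all its counts equal one. Adding it to Ledrappier's module
enlarges the support and destroys expansiveness, but changes no count. Finiteness
of the counts is needed too, since adding the trivial module $\Z$ to any module
makes every count infinite.
\end{eg}

\end{document}
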